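# A short proof of the Dutkay–Jorgensen multiresolution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay and Jorgensen built a multiresolution from a low-pass filter at a repelling cycle of a finite-to-one map. Their proof uses a commutant theorem, Birkhoff's ergodic theorem and Doob's reverse martingale theorem. We prove density of the union and triviality of the intersection by one Cauchy–Schwarz estimate each. The argument removes an "averaging" hypothesis on which the original proof depends, and it identifies the one degenerate case in which the original statement fails. We also give a short proof of their companion theorem on pure isometries, assuming only ergodicity.

## 1. The theorem

We use the setting of [DJ, Theorem 2.14]. All references to [DJ] are to the arXiv version.

**The map.** Let $(X,d)$ be a compact metric space, and let $r:X\to X$ be Borel, onto and finite-to-one. Put
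$$N(y)=\#r^{-1}(r(y)),\qquad Lf(x)=\sum_{r(y)=x}\frac{f(y)}{N(y)}.$$
Thus $Lf(x)$ is the average of $f$ over $r^{-1}(x)$. Let $\rho$ be a *strongly invariant* Borel probability measure, meaning that $\int Lf\,d\rho=\int f\,d\rho$ for all Borel $f\ge0$. Since $L(f\circ r)=f$, the measure $\rho$ is also $r$-invariant.

**The cycle and the filter.** Let $C=\{x_i:i\in\mathbb Z/p\mathbb Z\}$ be a cycle of length $p$, with $r(x_{i+1})=x_i$. Let $m:X\to\mathbb C$ be bounded and Borel. We assume the following.

* **(H1)** The maps $r$ and $x\mapsto\#r^{-1}(x)$ are continuous at the points of $C$. The cycle is repelling: for some $0<c<1$, we have $d(x,x_i)\le c\,d(r^p(x),x_i)$ for $x$ near $x_i$.
* **(H2)** $L|m|^2=1$, and $m(x_i)=\alpha_i\sqrt{N(x_i)}$ with $|\alpha_i|=1$.
* **(H3)** $|m(x)-m(x_i)|\le\beta(d(x,x_i))$ for $x$ near $x_i$. Here $\beta\geq 0$ is nondecreasing, and $\sum_k\beta(As^k)<\infty$ for all $A>0$ and $0<s<1$.

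Put $W=|m|^2/N$. By (H2), $\sum_{r(y)=x}W(y)=1$ for all $x$, and $W=1$ on $C$. The latter is what it means for $C$ to be a *$W$-cycle*. By (H1), $N$ is constant near each $x_i$, so (H3) makes $W$ continuous at each $x_i$.

**The path space.** A *path* is a sequence $\omega=(z_0,z_1,\dots)$ with $r(z_{k+1})=z_k$. Let $Y$ be the set of paths for which $z_{kp}$ converges to a point $x_{i(\omega)}$ of $C$. Let $Y_x$ be the set of $\omega\in Y$ with $z_0=x$; this is $\mathbf N_C(x)$ in [DJ]. Continuity of $r$ at $C$ gives
$$d(z_k,x_{i(\omega)+k})\longrightarrow0\qquad(\omega\in Y).\tag{1}$$
The shift $\sigma\omega=(z_1,z_2,\dots)$ is therefore a bijection of $Y$. Its inverse is $\sigma^{-1}\omega=(r(z_0),z_0,z_1,\dots)$, and $i(\sigma\omega)=i(\omega)+1$.

Each $Y_x$ is countable. Indeed, $W(z_k)\to1$, so from some point on $z_k$ is the unique preimage of $z_{k-1}$ at which $W>1/2$. Define a measure $\lambda$ on $Y$ by
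$$\int_YF\,d\lambda=\int_X\sum_{\omega\in Y_x}F(\omega)\,d\rho(x),$$
and let $H=L^2(Y,\lambda)$. (The definitions of $L$ and $\lambda$ use the standard fact that summing a nonnegative Borel function over the fibres of a countable-to-one Borel map between standard Borel spaces gives a Borel function. This follows from the Lusin–Novikov theorem [Ke, 18.10].)

We regard a function $f$ on $X$ as the function $f(z_0)$ on $Y$. The representation $\pi(f)$ of [DJ] is then multiplication by $f$. Define
$$u(\omega)=\alpha_{i(\omega)}\sqrt{N(z_0)},\qquad U\xi=u\cdot(\xi\circ\sigma^{-1}).$$
Finally, let $P_x$ be the probability measure on all paths starting at $x$ that gives the cylinder $(x,z_1,\dots,z_n)$ mass $W(z_1)\cdots W(z_n)$. Put $h_C(x)=P_x(Y_x)$.

**Theorem A.** *Assume (H1)–(H3). Then $U$ is unitary on $H$, and the product*
$$\varphi(\omega)=\prod_{k=1}^\infty\frac{m(z_k)}{\alpha_{i(\omega)+k}\sqrt{N(z_k)}}$$
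*converges for every $\omega\in Y$. It defines an element of $H$ satisfying*
$$U\varphi=m\varphi,\qquad\langle f\varphi,\varphi\rangle=\int_Xf\,h_C\,d\rho\quad(f\in L^\infty(\rho)).$$
*Let $V_0$ be the closure of $\{f\varphi:f\in L^\infty(\rho)\}$, and let $V_n=U^{-n}V_0$ for $n\in\mathbb Z$. Then*
$$V_n\subset V_{n+1},\qquad\overline{\bigcup_nV_n}=H,\qquad\bigcap_nV_n=1_CH.$$
*In particular, the intersection is $\{0\}$ if $\rho(C)=0$. The case $\rho(C)>0$ can occur only when $r^{-1}(C)=C$, and the intersection then has dimension $p$.*

Theorem 2.14 of [DJ] asserts that the intersection is always $\{0\}$. The exception is necessary, however. Take
$$X=[0,1],\quad r(x)=\min(2x,\tfrac32-x),\quad\rho=\delta_0,\quad C=\{0\},\quad m=1.$$
All the hypotheses hold, and $V_n=H\cong\mathbb C$ for every $n$. Theorem A proves the intersection assertion of [DJ] in every case in which it is true, and the other assertions without exception.

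## 2. Earlier proofs and what is new

The only earlier proof I know in this generality is the original one. Its two substantial parts are as follows.

* **Density.** One shows that the operators $U^{-n}\pi(f)U^n$ generate a maximal abelian algebra, and so determines the commutant of $U$ and $\pi$ [DJ, Proposition 2.2]. This is then applied to the projection onto $\overline{\bigcup V_n}$.
* **Intersection.** One identifies $U|_{V_0}$ with the isometry $f\mapsto m\,(f\circ r)$ of $L^2(h_C\,d\rho)$, and proves that this isometry is pure [DJ, Theorem 3.9]. That proof uses reverse martingale convergence, and Birkhoff's theorem for $\log|m|$. It assumes that $|m|$ is not a.e. $1$ and that $r$ is *averaging*: the tail $\sigma$-algebra $\bigcap_nr^{-n}(\mathcal B)$ of the Borel sets is $\rho$-trivial. Neither assumption appears in the statement of Theorem 2.14.

Purity theorems for $r(z)=z^N$ on the circle go back to Bratteli and Jorgensen [BJ] and Jorgensen [J]. Later versions for matrix filters over group endomorphisms [BLMPR, BFMP] also use reverse martingales. For ergodic $r$ and nonsingular filters with $\log|m|$ integrable and not a.e. zero, [DJS] decomposes the associated representation, again using Birkhoff's theorem. For the classical union and intersection theorems in $L^2(\mathbb R^d)$, see [BDR, HW, B].

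The new contributions are these.

1. Steps 3 and 4 below replace the two arguments above by direct estimates. They use no operator algebras, ergodic theorem, martingales or purity theorem.
2. The intersection is computed exactly, with no averaging or ergodicity assumption.
3. Section 4 gives an independent short proof of [DJ, Theorem 3.9], with "averaging" weakened to "ergodic". This confirms the possibility raised in [DJ, Remark 3.10].

Steps 1 and 2 are the routine part of [DJ], included in full. The fibrewise orthogonality in Step 3 is the usual bracket-product device of shift-invariant space theory [BDR]. Step 4 adapts a classical idea from the real line, namely to estimate the $L^1$ norm of a Fourier transform away from the origin [HW, §2.1].

## 3. Proof of Theorem A

Write $h=h_C$, and for a function $\xi$ on $Y$ put
$$[\xi](x)=\sum_{\omega\in Y_x}|\xi(\omega)|^2,\qquad\text{so that}\qquad\|\xi\|^2=\int[\xi]\,d\rho.$$

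### Step 1. $U$ is unitary

The shift maps $Y_x$ bijectively onto the disjoint union of the sets $Y_y$ with $r(y)=x$, and
$$|U\xi(\sigma\omega)|^2=N(z_1)\,|\xi(\omega)|^2.\tag{2}$$
Hence $L[U\xi]=[\xi]$, and strong invariance gives $\|U\xi\|=\|\xi\|$ for every Borel function $\xi$. Since $U$ is a bijection of the space of Borel functions, it is unitary on $H$. It also follows that $\sigma$ and $\sigma^{-1}$ preserve null sets. From the definition of $U$,
$$U(f\xi)=(f\circ r)\,U\xi\qquad\text{for functions } f \text{ on } X.$$

### Step 2. The scaling function

Put $t=m/u$, so that $\varphi=\prod_{k\ge1}t\circ\sigma^k$. Fix $\omega\in Y$, and let $d_k$ be the distance in (1). By (H1), $d_{k+p}\le c\,d_k$ for large $k$, so $d_k\le Ac^{k/p}$ for some $A>0$. For large $k$ we also have $u(\sigma^k\omega)=m(x_{i(\omega)+k})$. Since $|u|\ge1$, (H3) gives
$$|t(\sigma^k\omega)-1|\le\beta(Ac^{k/p})\qquad\text{for large }k.$$
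The right side is summable. So the product converges, and its tails tend to $1$:
$$\varphi(\sigma^n\omega)\longrightarrow1\qquad(\omega\in Y).\tag{3}$$

For $\omega\in Y_x$ we have $|\varphi(\omega)|^2=\prod_{k\ge1}W(z_k)=P_x(\{\omega\})$. Summing over the countable set $Y_x$ gives
$$[\varphi]=h\le1.\tag{4}$$
Hence $\varphi\in H$ and $\langle f\varphi,\varphi\rangle=\int fh\,d\rho$.

Finally, $U\varphi=u\,t\,\varphi=m\varphi$. Therefore $U(f\varphi)=(f\circ r)\,m\varphi\in V_0$ for bounded $f$. This gives $UV_0\subset V_0$, and so $V_n\subset V_{n+1}$.

### Step 3. The union is dense

The idea is that a vector of norm at most $1$ in $\ell^2$, with one coordinate close to $1$, is close to the corresponding basis vector.

Let $\eta\perp V_0$. The integrable function $x\mapsto\sum_{Y_x}\eta\bar\varphi$ has integral zero against every bounded function. So $\eta\perp\varphi$ in $\ell^2(Y_x)$ for almost every $x$. For such $x$ and any $\omega\in Y_x$, we have in $\ell^2(Y_x)$
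$$\eta(\omega)=\langle\eta,\delta_\omega-\varphi\rangle,\qquad\|\delta_\omega-\varphi\|^2=1-2\operatorname{Re}\varphi(\omega)+h(x)\le2\,|1-\varphi(\omega)|.$$
By Cauchy–Schwarz,
$$|\eta(\omega)|^2\le2\,|1-\varphi(\omega)|\;[\eta](z_0)\qquad\text{for a.e. }\omega.\tag{5}$$

Now let $\xi$ be orthogonal to every $V_n$. For $n\ge1$, apply (5) to $\eta=U^n\xi$ at the point $\sigma^n\omega$. Every path in $Y_{z_n}$ has the form $\sigma^n\omega'$ for a unique $\omega'\in Y$, and this $\omega'$ begins with $z_0,\dots,z_n$. With $K=N(z_1)\cdots N(z_n)$, equation (2) therefore gives
$$|\eta(\sigma^n\omega)|^2=K\,|\xi(\omega)|^2,\qquad[\eta](z_n)\le K\,[\xi](z_0).$$
Cancelling $K$, we obtain
$$|\xi(\omega)|^2\le2\,|1-\varphi(\sigma^n\omega)|\;[\xi](z_0)\qquad\text{for a.e. }\omega.$$
By (3), the right side tends to $0$ almost everywhere. Hence $\xi=0$.

### Step 4. The intersection

Let $D(\omega)=d(z_0,C)$. Let $\psi=\varphi/\sqrt h$, with $\psi=0$ where $h=0$. By (4), $\varphi=\sqrt h\,\psi$ and $\|\psi\|\le1$. We claim that
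$$\int_YD\,|\varphi\,\xi|\,d\lambda\le\|\xi\|\;\|(D\circ\sigma^n)\,\psi\|\qquad(\xi\in V_{-n},\ n\ge0).\tag{6}$$

Both sides are continuous in $\xi$, so we may take $\xi=U^n(f\varphi)$ with $f$ bounded. Put $g=f\sqrt h$. Then $\xi=(g\circ r^n)\,U^n\psi$ and $\|g\|_{L^2(\rho)}=\|\xi\|$. By Cauchy–Schwarz,
$$\int_YD\,|\varphi\,\xi|\,d\lambda\le\|(g\circ r^n)\,\varphi\|\;\|D\,U^n\psi\|.$$
The first factor is at most $\|g\|_{L^2(\rho)}$, by (4) and the invariance of $\rho$. The second equals $\|(D\circ\sigma^n)\psi\|$, because $D\,U^n\psi=U^n((D\circ\sigma^n)\psi)$. This proves (6).

By (1), $D\circ\sigma^n\to0$ pointwise, and $D$ is bounded. Dominated convergence gives $\|(D\circ\sigma^n)\psi\|\to0$. So every $\xi\in\bigcap_nV_n$ satisfies $D\varphi\xi=0$ a.e. As an element of $V_0$, $\xi$ also vanishes a.e. where $\varphi$ does. Hence $D\xi=0$ a.e., that is,
$$\bigcap_nV_n\subset1_CH.$$
If $\rho(C)=0$, the right side is $\{0\}$ and the proof is complete.

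### The degenerate case

Suppose $\rho(C)>0$. Strong invariance gives $\rho(\{x_i\})=\rho(\{x_{i-1}\})/N(x_i)$. Going once around the cycle shows that all these masses are positive and that every $N(x_i)$ equals $1$. Thus $r^{-1}(C)=C$. Each $Y_{x_i}$ consists of a single periodic path, at which $\varphi=1$.

It follows that $1_CH$ has dimension $p$ and lies in $V_0$. Since $1_C\circ r=1_C$, the operator $U$ maps $1_CH$ onto itself. So $1_CH$ lies in every $V_n$. $\qquad\blacksquare$

## 4. The purity theorem under ergodicity

Theorem A no longer depends on [DJ, Theorem 3.9], but that result also has an elementary proof. Here $X$, $r$ and $\rho$ are as before, and no cycle is involved. An invariant Borel set lies in every $r^{-n}(\mathcal B)$, so averaging implies ergodicity. The following theorem therefore contains [DJ, Theorem 3.9].

**Theorem B.** *Let $m:X\to\mathbb C$ and $h:X\to[0,\infty)$ be Borel, with*
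$$L|m|^2=1,\qquad L(|m|^2h)=h,\qquad h\in L^1(\rho).$$
*Then $Sf=m\,(f\circ r)$ is an isometry of $L^2(h\,d\rho)$. If $r$ is ergodic and $|m|$ is not $\rho$-a.e. equal to $1$, then*
$$\bigcap_{n\ge1}S^nL^2(h\,d\rho)=\{0\}.$$

*Proof.* All integrals are with respect to $\rho$. Strong invariance gives
$$\int(f\circ r)\,g=\int f\,Lg\qquad(f,g\ge0).\tag{7}$$
In particular $\int|Sf|^2h=\int|f|^2h$, so $S$ is an isometry.

Put $a_0=\sqrt h$ and $a_{n+1}=L(|m|a_n)$. Since $L$ is an average,
$$a_1\le\big(L(|m|^2h)\big)^{1/2}=a_0.$$
By positivity of $L$, the sequence $a_n$ decreases pointwise. Its limit $a$ lies in $L^2(\rho)$ and satisfies $L(|m|a)=a$. Expanding the square and using (7), we get
$$\int\big(|m|\,(a\circ r)-a\big)^2=\int a^2-2\int a^2+\int a^2=0.$$
Thus $|m|\,(a\circ r)=a$ a.e. With this identity, a second expansion gives
$$\int(|m|-1)^2\,(a\circ r)=\int a-2\int a+\int a=0.$$
So $|m|=1$ a.e. on $\{a\circ r>0\}$, and consequently $a=a\circ r$ a.e. By ergodicity $a$ is a.e. constant. The constant is $0$, since otherwise $|m|=1$ a.e.

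Now let $\xi$ lie in the intersection, and write $\xi=S^nf_n$. By (7), $\int|Sf|\,a_k=\int|f|\,a_{k+1}$ for all $f$ and $k$. Iterating and applying Cauchy–Schwarz gives
$$\int|\xi|\sqrt h=\int|f_n|\,a_n\le\|\xi\|_{L^2(h\,d\rho)}\left(\int_{\{h>0\}}\frac{a_n^2}{h}\right)^{1/2}.$$
The last integrand is at most $1$ and tends to $0$ a.e. Hence $\xi=0$ in $L^2(h\,d\rho)$. $\qquad\blacksquare$

When $h=1$, the number $a_n(x)$ is the Hellinger affinity between the first $n$ steps of the backward random walks from $x$ with weights $|m|^2/N$ and $1/N$. The use of such decreasing affinities goes back to Kakutani [Ka].

The weakening of the hypothesis is strict. On $\mathbb T\times\mathbb Z/2\mathbb Z$ with Haar measure, the map $r(z,j)=(z^2,j+1)$ is ergodic but not averaging. Theorems A and B both apply to it, with $m(z,j)=(1+z)/\sqrt2$ and $C=\{1\}\times\mathbb Z/2\mathbb Z$.
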